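\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand\d{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Pac}{\mathcal P_2^{\mathrm{ac}}}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
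\title{Spurious Fixed Points of the Wasserstein Barycenter Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wasserstein barycenter of $k$ probability measures on $\R^d$ is commonly computed by pushing the current estimate forward under the average of its optimal transport maps to the inputs. The fixed points of this iteration are called Karcher means. Zemel and Panaretos conjectured that the barycenter is the only one whenever the inputs have regular positive densities on a convex set. We show that the conjecture holds if $k=2$ or $d=1$ and fails in every other case. For $k\geq3$ and $d\geq2$, all tuples of bounded densities in a Wasserstein open and dense set have a continuum of Karcher means, and the iteration misses the barycenter from starting points arbitrarily close to it. The cause is a ball that mass cannot leave because optimal maps are monotone. Finally, we prove that spurious Karcher means occur even for smooth strongly log-concave inputs, but never for Gaussian ones.
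\end{abstract}

\section{Introduction}

Averaging probability measures is a basic operation in statistics and machine learning. Let $\bnu=(\nu_1,\dots,\nu_k)$, $k\geq 2$, be a tuple in the space $\mathcal P_2$ of probability measures on $\R^d$ with finite second moment, and let $\lambda_1,\dots,\lambda_k>0$ be weights with sum one. Following Agueh and Carlier \cite{AC2011}, a Wasserstein barycenter, or Fr\'echet mean, of $\bnu$ is a minimizer of
\begin{equation}\label{eq:F}
F_{\bnu}(\mu)\coloneqq\sum_{i=1}^k\lambda_iW_2^2(\mu,\nu_i),\qquad \mu\in\mathcal P_2.
\end{equation}

In this paper, we consider the iteration for \eqref{eq:F} due to \'Alvarez-Esteban et al.~\cite{ABCM2016} and Zemel and Panaretos \cite{ZP2019}. Let $\mu$ belong to the subset $\Pac\subset\mathcal P_2$ of absolutely continuous measures and let $T_i$ be the optimal transport map from $\mu$ to $\nu_i$. One step replaces $\mu$ by
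\begin{equation}\label{eq:G}
\G(\mu)\coloneqq(\bar T_\mu)_\#\mu,\qquad\text{where}\qquad \bar T_\mu\coloneqq\sum_{i=1}^k\lambda_iT_i.
\end{equation}
This is Wasserstein gradient descent for $\frac12F_{\bnu}$ with unit step size. It also underlies neural barycenter solvers \cite{KELB2022}. The measure $\mu$ is called a \emph{Karcher mean} if $\bar T_\mu=\Id$ holds $\mu$-almost everywhere. Limit points of the iteration are Karcher means, so the method converges from every starting point precisely when the barycenter is the only Karcher mean.

An example in \cite{ABCM2016} shows that this can fail if the inputs have disconnected supports. On the positive side, \cite[Thm 2]{ZP2019} proves that a Karcher mean is the barycenter if the inputs \emph{and the Karcher mean itself} have regular positive densities on a convex set. The condition on the Karcher mean cannot be checked from the data. In the remarks following that theorem, the authors conjecture that it is not needed.

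\begin{conjecture}[Zemel and Panaretos \cite{ZP2019}]
Assume that $\nu_1,\dots,\nu_k$ have bounded densities which are either
\begin{enumerate}[(a)]
\item of class $C^1$ and strictly positive on $\R^d$, or
\item bounded away from zero on a common bounded open convex set and zero outside.
\end{enumerate}
Then the barycenter is the only Karcher mean.
\end{conjecture}

Uniqueness of the Karcher mean also enters as a hypothesis in the analysis of stochastic gradient descent \cite{BFRT2025}. For Gaussian inputs and a Gaussian starting point, convergence was proved in \cite{ABCM2016,ZP2019} and rates in \cite{CMRS2020,ACGS2021}. Santambrogio and Wang \cite{SW2016} showed that the barycenter of two densities with convex supports may have a non-convex support, but this does not produce a second Karcher mean. To our knowledge, the conjecture has remained open.

Our approach comes from the analysis of reflow by Chambolle and Hertrich \cite{CH2026}, who do not consider barycenters. They view their algorithm as a cost-decreasing operator on couplings and describe its limit points through monotonicity, which survives weak limits and gives pointwise control of the velocity field. They also show that optimality of a fixed point depends on the support of the \emph{intermediate} measure, and they give non-optimal fixed points with disconnected marginals. We apply this viewpoint to \eqref{eq:G}. The new phenomenon is that, for three or more inputs, monotonicity can force the intermediate measure to be disconnected, however regular the inputs are.

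\paragraph{Outline and Contributions.} We settle the conjecture for all $k$, $d$ and all weights.
\smallskip

In Section~\ref{sec:traps} we introduce traps. These are balls which the averaged map sends into themselves for all nearly optimal measures. We prove that traps are stable under perturbations of the inputs and that each trap produces a continuum of Karcher means.
\smallskip

In Section~\ref{sec:generic} we construct a finite configuration with a trap for $k\geq3$ and $d\geq2$ and insert it into arbitrary inputs. This gives non-uniqueness on an open and dense set (Theorem~\ref{thm:generic}) and disproves both cases of the conjecture.
\smallskip

In Section~\ref{sec:logconcave} we show that smooth strongly log-concave inputs can have a continuum of Karcher means too, for $k\geq4$ and $d\geq12$.
\smallskip

In Section~\ref{sec:unique} we prove the conjecture for $k=2$. We also prove that Gaussian inputs have only one Karcher mean among all absolutely continuous measures. Conclusions follow in Section~\ref{sec:conclusions}, and two computations are deferred to the appendix.

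\section{Fixed Points and Traps}\label{sec:traps}

We collect known properties of the iteration in Subsection~\ref{subsec:descent}. In Subsection~\ref{subsec:traps} we derive a criterion for the existence of spurious fixed points.

\subsection{The Iteration as a Descent Method}\label{subsec:descent}

Let $\Gamma(\bnu)$ be the set of probability measures on $(\R^d)^k$ with marginals $\nu_1,\dots,\nu_k$. It is compact with respect to $W_2$. For $y=(y_1,\dots,y_k)$ we write
\[
b(y)\coloneqq\sum_{i}\lambda_iy_i,\qquad c(y)\coloneqq\sum_i\lambda_i\|y_i\|^2-\|b(y)\|^2,
\]
so that for all $x\in\R^d$
\begin{equation}\label{eq:split}
\sum_i\lambda_i\|x-y_i\|^2=c(y)+\|x-b(y)\|^2.
\end{equation}
Gluing optimal couplings and using \eqref{eq:split} gives
\[
F_{\bnu}^*\coloneqq\min F_{\bnu}=\min_{\gamma\in\Gamma(\bnu)}\int c\,\d\gamma.
\]
We call the minimizers $\gamma$ \emph{optimal plans}. They are the maximizers of $\int\|b\|^2\d\gamma$. By the triangle inequality, $F^*_{\bnu}$ is continuous on $\mathcal P_2^k$, which always carries the $W_2$ topology. We drop the index $\bnu$ when it is clear.

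We call $\bnu$ \emph{regular} if all $\nu_i$ are absolutely continuous and $\nu_1$ has a bounded density. In this case the barycenter $\bar\mu$ is unique and absolutely continuous \cite[Prop 3.5, Thm 5.1]{AC2011}.

By Brenier's theorem, $T_i=\nabla\varphi_i$ with $\varphi_i$ convex. The support of an optimal coupling is monotone, that is, any two of its points $(x,y)$ and $(x',y')$ satisfy $\langle y-y',x-x'\rangle\geq0$. We also use the following facts, see \cite[Sec.~4 and App.~A]{McCann1997} and \cite[Ch.~6]{EG2015}. A convex function $\varphi$ has an Alexandrov Hessian $D^2\varphi$ almost everywhere in its domain. This is the derivative of $\nabla\varphi$. It is also the absolutely continuous part of the distributional Hessian, which is a positive semidefinite measure. For Borel sets $A$ we have
\begin{equation}\label{eq:area}
\int_{\{\nabla\varphi\in A\}}\det D^2\varphi\,\d x\leq|A|.
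\end{equation}
If $\nabla\varphi$ pushes a density $\rho$ to a density $g$, then $\rho$-almost everywhere $D^2\varphi$ is invertible and
\begin{equation}\label{eq:jacobian}
\rho=g(\nabla\varphi)\det D^2\varphi,\qquad \nabla\varphi^*(\nabla\varphi)=\Id,\qquad D^2\varphi^*(\nabla\varphi)=(D^2\varphi)^{-1}.
\end{equation}

\begin{algorithm}[t]
\begin{algorithmic}
\State Given: regular inputs $\bnu$, initial measure $\mu_0\in\Pac$
\For{$n=0,1,2,\dots$}
\State $T_i=$ optimal map from $\mu_n$ to $\nu_i$ for $i=1,\dots,k$ \Comment{Transport}
\State $\mu_{n+1}=(\sum_i\lambda_iT_i)_\#\mu_n$ \Comment{Average}
\EndFor
\end{algorithmic}
\caption{Barycenter Iteration}
\label{alg:iteration}
\end{algorithm}

The following properties of Algorithm~\ref{alg:iteration} are known from \cite{AC2011,ABCM2016,ZP2019}.

\begin{proposition}\label{prop:basic}
Let $\bnu$ be regular and $\mu\in\Pac$.
\begin{enumerate}[(i)]
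\item \textbf{Descent:} $F(\G(\mu))\leq F(\mu)-\int\|\bar T_\mu-\Id\|^2\d\mu$. In particular, $\bar\mu$ is a Karcher mean.
\item \textbf{Density Bound:} $\G(\mu)$ has a density bounded by $L\coloneqq\lambda_1^{-d}\|\nu_1\|_\infty$.
\item \textbf{Convexity:} $F$ is convex under mixtures and weakly lower semicontinuous, and its sublevel sets are tight.
\item \textbf{Limit Points:} The iterates of Algorithm~\ref{alg:iteration} are relatively compact in $W_2$, and each limit point is a Karcher mean.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), use the couplings $(\bar T_\mu,T_i)_\#\mu$ and \eqref{eq:split}. For (ii), let $\bar\varphi=\sum_i\lambda_i\varphi_i$. Since $D^2\bar\varphi\succeq\lambda_1D^2\varphi_1$, equation \eqref{eq:jacobian} bounds the density of $\mu$ by $L\det D^2\bar\varphi$. Now apply \eqref{eq:area} to $\bar\varphi$. Part (iii) consists of standard properties of $W_2^2$, and (iv) is \cite[Thm 3.6]{ABCM2016}.
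\end{proof}

\subsection{Traps}\label{subsec:traps}

We fix a compact group $H$ of orthogonal matrices, acting diagonally on $(\R^d)^k$. We call a set, a measure or a tuple of measures \emph{symmetric} if it is invariant under $H$. The group is trivial except in Section~\ref{sec:logconcave}. If $\bnu$ and $\mu$ are symmetric, then the optimal maps commute with $H$ by uniqueness, so $\G(\mu)$ is symmetric. For the same reason, the barycenter of a regular symmetric tuple is symmetric.

\begin{definition}[Trap]\label{def:trap}
Let $\bnu^0\in\mathcal P_2^k$ be symmetric. A symmetric closed ball $B$ of positive radius is a trap for $\bnu^0$ if there are an open set $\Omega\supset B$ and continuous maps $\tau_i\colon\Omega\to\R^d$ with the following properties.
\begin{enumerate}[(T1)]
\item The map $\sum_i\lambda_i\tau_i$ sends $B$ into $\inter B$.
\item For every symmetric optimal plan $\gamma$ of $\bnu^0$, every $i$ and every $x\in\Omega$,
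\[
x\in\conv\{b(y):y\in\supp\gamma,\ y_i=\tau_i(x)\}.
\]
\end{enumerate}
\end{definition}

The tuple $\bnu^0$ may be singular. Condition (T2) says that $x$ lies in the convex hull of points which the plan sends to one and the same point $\tau_i(x)$ of the $i$-th input. By monotonicity, $x$ then has to go there as well. The next lemma shows that this conclusion is stable. Its last step is Minty's classical argument \cite{Minty1962}.

\begin{lemma}\label{lem:trap}
Let $B$ be a trap for $\bnu^0$. There are $\delta>0$, a strictly smaller concentric closed ball $B'$ and a neighborhood $\mathcal U$ of $\bnu^0$ such that the following holds for all symmetric $\bnu\in\mathcal U$ and all symmetric $\mu\in\Pac$ with $F_{\bnu}(\mu)<F_{\bnu}^*+\delta$.
\begin{enumerate}[(i)]
\item $\bar T_\mu(x)\in B'$ for $\mu$-almost every $x\in B$.
\item $\mu(B)<1$.
\item $\mu(B)>0$, provided that $b_\#\gamma(\inter B)>0$ for every symmetric optimal plan $\gamma$ of $\bnu^0$.
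\end{enumerate}
\end{lemma}
\begin{proof}
By (T1) we can choose $B'$ such that its interior contains the compact set $(\sum_i\lambda_i\tau_i)(B)$. If the claim is false, there are symmetric $\bnu^n\to\bnu^0$ and symmetric $\mu^n\in\Pac$ with $F_{\bnu^n}(\mu^n)\to F^*_{\bnu^0}$, such that one of (i)--(iii) fails for each $n$. Let $T_i^n$ be the optimal map from $\mu^n$ to $\nu_i^n$ and set
\[
\pi^n\coloneqq(\Id,T_1^n,\dots,T_k^n)_\#\mu^n.
\]
The second moments of $\pi^n$ are bounded, so a subsequence converges weakly to some $\pi$. The $y$-marginal $\gamma$ of $\pi$ is a symmetric element of $\Gamma(\bnu^0)$. Lower semicontinuity and \eqref{eq:split} give
\[
\int c(y)+\|x-b(y)\|^2\,\d\pi(x,y)\leq F^*_{\bnu^0}.
\]
Hence $\gamma$ is optimal and $\pi=(b,\Id)_\#\gamma$. In particular, $\mu^n\to b_\#\gamma$ weakly.

By (T2), the convex hull of $b(\supp\gamma)$ contains $\Omega$, which is not a subset of $B$. Thus $b_\#\gamma(B)<1$. By the portmanteau theorem, (ii) and (iii) hold for large $n$, so (i) must fail. After passing to a subsequence, we obtain $(x^n,y^n)\in\supp\pi^n$ with $x^n\to x\in B$ and $b(y^n)\notin B'$. We show that $y_i^n\to\tau_i(x)$ for each $i$. This is a contradiction, since $\sum_i\lambda_i\tau_i(x)\in\inter B'$.

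Fix $i$ and $x'\in\Omega$. By (T2), $x'$ is a convex combination of finitely many points $b(\eta)$ with $\eta\in\supp\gamma$ and $\eta_i=\tau_i(x')$. Each pair $(b(\eta),\eta)$ belongs to $\supp\pi$ and is therefore the limit of points $(\xi^n,\eta^n)\in\supp\pi^n$. Monotonicity of the optimal coupling of $\mu^n$ and $\nu^n_i$ yields $\langle y_i^n-\eta_i^n,x^n-\xi^n\rangle\geq0$. Taking the convex combination of these inequalities, we get
\[
\langle y_i^n-\tau_i(x'),x-x'\rangle\geq-o(1)(1+\|y_i^n\|)\qquad\text{as }n\to\infty.
\]
We apply this to $x'=x+sv$, where $s>0$ is small and $v$ runs through the signed coordinate vectors. It follows first that $(y_i^n)_n$ is bounded, and then that each of its limit points $\zeta$ satisfies $\langle\zeta-\tau_i(x+sv),v\rangle\leq0$. Letting $s\to0$ gives $\zeta=\tau_i(x)$.
\end{proof}

So on a sublevel set of $F$ the mass of $B$ can only increase, while $F$ can only decrease. If $B$ starts with too much mass, the iteration cannot remove the excess.

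\begin{theorem}\label{thm:trap}
Let $B$ be a trap for $\bnu^0$, and take $\delta$, $B'$ and $\mathcal U$ from Lemma~\ref{lem:trap}. Let $\bnu\in\mathcal U$ be regular and symmetric, with barycenter $\bar\mu$, and set $m_0\coloneqq\bar\mu(B)$.
\begin{enumerate}[(i)]
\item If $\mu_0\in\Pac$ is symmetric with $F(\mu_0)<F^*+\delta$ and $\mu_0(B)>m_0$, then $\bar\mu$ is not a limit point of Algorithm~\ref{alg:iteration}.
\item There is $m_1>m_0$ such that for every $m\in(m_0,m_1)$ there exists a Karcher mean $\mu^m$ with $\mu^m(B)=m$.
\item Each $\mu^m$ is a local minimizer of $F$ with respect to $W_\infty$, and $\mu^m\to\bar\mu$ in $W_2$ as $m\downarrow m_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:basic} and Lemma~\ref{lem:trap}, every symmetric $\mu\in\Pac$ with $F(\mu)<F^*+\delta$ satisfies
\begin{equation}\label{eq:invariant}
F(\G(\mu))\leq F(\mu)\qquad\text{and}\qquad\G(\mu)(B)\geq\mu(B).
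\end{equation}
\begin{enumerate}[(i)]
\item By induction, $\mu_n(B)\geq\mu_0(B)>m_0$ for all $n$. Since $B$ is closed, every limit point gives mass at least $\mu_0(B)$ to $B$.
\item Lemma~\ref{lem:trap} applied to $\bar\mu$ shows $m_0<1$. Let $\omega$ be the uniform distribution on $B$ and set $\omega_t\coloneqq(1-t)\bar\mu+t\omega$. Then
\[
\omega_t(B)=m_0+t(1-m_0),\qquad F(\omega_t)\leq F^*+t(F(\omega)-F^*).
\]
So there is $m_1>m_0$ such that each $m\in(m_0,m_1)$ equals $\omega_t(B)$ for some $t$ with $F(\omega_t)<F^*+\delta$. Define
\[
\mathcal C_m\coloneqq\{\mu\in\Pac:\ \mu\text{ is symmetric},\ \|\mu\|_\infty\leq L,\ \mu(B)\geq m\}.
\]
This set is convex and weakly closed in $\mathcal P_2$. By \eqref{eq:invariant} it contains $\G(\omega_t)$. Therefore $F$ has a minimizer $\mu^m$ on $\mathcal C_m$, and $F(\mu^m)\leq F(\omega_t)<F^*+\delta$. Using \eqref{eq:invariant} again, we get $\G(\mu^m)\in\mathcal C_m$. Hence $\mu^m$ is a Karcher mean by Proposition~\ref{prop:basic}~(i).

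Since $\mu^m\neq\bar\mu$, we have $F(\mu^m)>F^*$. Moreover, $\bar\mu=\G(\bar\mu)$ has density at most $L$. If $\mu^m(B)>m$, then $(1-s)\mu^m+s\bar\mu$ would belong to $\mathcal C_m$ for small $s>0$ and have a smaller value of $F$. Thus $\mu^m(B)=m$.
\item Since $\bar T_{\mu^m}=\Id$ almost everywhere with respect to $\mu^m$, Lemma~\ref{lem:trap}~(i) gives $\mu^m(B')=m$. Let $r>0$ be the difference of the radii of $B$ and $B'$. Suppose that $W_\infty(\mu,\mu^m)<r$ and $F(\mu)<F(\mu^m)$. After convolution with the uniform distribution on a small ball, we may assume $\mu\in\Pac$. We have $\mu(B)\geq\mu^m(B')=m$. Averaging $\mu$ over $H$ preserves $\mu(B)$ and does not increase $F$, so we may also assume that $\mu$ is symmetric. Then $\G(\mu)\in\mathcal C_m$ and $F(\G(\mu))<F(\mu^m)$, a contradiction.

Finally, $F(\mu^m)\leq F(\omega_t)\to F^*$ as $m\downarrow m_0$. All Karcher means lie in the $W_2$-compact set $b_\#\Gamma(\bnu)$, so $\mu^m$ converges to the unique minimizer $\bar\mu$.\qedhere
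\end{enumerate}
\end{proof}

\begin{remark}
Smaller steps do not help. For $h\in(0,1]$, the push-forward under $(1-h)\Id+h\bar T_\mu$ is absolutely continuous and does not increase $F$, by the proof of Proposition~\ref{prop:basic}. As $B$ is convex, \eqref{eq:invariant} and part (i) remain true. Further, parts (ii) and (iii) rule out a Polyak--\L ojasiewicz inequality $F(\mu)-F^*\leq C\int\|\bar T_\mu-\Id\|^2\d\mu$ on any $W_2$-neighborhood of $\bar\mu$. Such an inequality is the basis of the Gaussian rates in \cite{CMRS2020}.
\end{remark}

\section{Generic Non-Uniqueness}\label{sec:generic}

Throughout this section, $k\geq3$, $d\geq2$ and $H$ is trivial. We use the variables $z_i=\lambda_iy_i$, in which $b(y)=\sum_iz_i$. A plan is then optimal if and only if it maximizes the integral of $\sum_{i<j}\langle z_i,z_j\rangle$. For finite sets $Z_i\subset\R^d$ and functions $u_i\colon Z_i\to\R$, we define the \emph{slack}
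\[
\Delta(z)\coloneqq\sum_iu_i(z_i)-\sum_{i<j}\langle z_i,z_j\rangle,\qquad z\in Z_1\times\dots\times Z_k.
\]
The integral of the first sum depends only on the marginals. So if $\Delta\geq0$ and some plan is concentrated on $\{\Delta=0\}$, then the optimal plans for its marginals are exactly those concentrated on this set.

\subsection{A Finite Configuration with a Trap}

Let $e_1,e_2,e_3\in\R^d$ be unit vectors with sum zero, so that $\langle e_i,e_j\rangle=-\frac12$ for $i\neq j$. Let $v_1,\dots,v_d$ be an orthonormal basis. For distinct $i,j\in\{1,2,3\}$, set
\[
Q_{ij}\coloneqq\{e_i-e_j\pm\tfrac12v_n:n=1,\dots,d\}.
\]
These six sets are disjoint, because their centers are at least $\sqrt3$ apart. For $\varepsilon>0$ and $p\in Q_{ij}$, we define $z^p\in(\R^d)^k$ by
\[
z^p_i=e_i+\varepsilon p,\qquad z_j^p=-e_j+\varepsilon p,\qquad z_l^p=0\quad\text{for }l\notin\{i,j\}.
\]
Let $\Lambda$ consist of all tuples $z^p$ and the zero tuple, and let $Z_i\coloneqq\{z_i: z\in\Lambda\}$. For $\varepsilon=0$, this is a standard jointly mixable configuration in the sense of \cite{WW2011}: the entries are $t_ie_i$ with $t_i\in\{-1,0,1\}$ and $t_1+t_2+t_3=0$. The perturbation splits the nonzero entries and keeps the zero entries shared. The next lemma is proved in Appendix~\ref{app:slack}.

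\begin{lemma}\label{lem:slack}
For small $\varepsilon>0$, each nonzero point of $Z_i$ is the $i$-th entry of exactly one tuple in $\Lambda$. Moreover, there are functions $u_i\colon Z_i\to\R$ whose slack is nonnegative and vanishes exactly on $\Lambda$.
\end{lemma}

We fix such an $\varepsilon$ from now on.

\begin{example}\label{ex:finite}
For $w\in\R^d$, let $\gamma^w$ be the uniform distribution on the tuples $((z_i+w)/\lambda_i)_i$ with $z\in\Lambda$, and let $\bnu^w$ be its marginals. Translating marginals translates optimal plans. So by Lemma~\ref{lem:slack}, every optimal plan of $\bnu^w$ is concentrated on these tuples. The marginals determine the mass of each tuple with $z\neq0$, and hence also that of the remaining one. Thus $\gamma^w$ is the only optimal plan.

For $p\in Q_{ij}$, the entries of $z^p$ add up to $(1+2\varepsilon)(e_i-e_j)\pm\varepsilon v_n$. For $p\in Q_{ji}$, they add up to $-(1+2\varepsilon)(e_i-e_j)\pm\varepsilon v_n$. Given $l\in\{1,\dots,k\}$, choose distinct $i,j\in\{1,2,3\}\setminus\{l\}$. All these tuples have $z_l=0$. Taking midpoints, we find
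\[
\Omega\coloneqq kw+\inter\conv\{\pm\varepsilon v_1,\dots,\pm\varepsilon v_d\}\subset\conv\{b(y):y\in\supp\gamma^w,\ y_l=w/\lambda_l\}.
\]
This is (T2) for the constant maps $\tau_l\equiv w/\lambda_l$. Since $\sum_l\lambda_l\tau_l\equiv kw$, every closed ball $B\subset\Omega$ with center $kw$ is a trap for $\bnu^w$. The zero tuple shows that $b_\#\gamma^w(\inter B)>0$.
\end{example}

\subsection{Traps are Dense}

A small amount of this configuration can be added to arbitrary inputs, if it is placed far away.

\begin{proposition}\label{prop:dense}
The tuples with a trap $B$ such that $b_\#\gamma(\inter B)>0$ for all optimal plans $\gamma$ are dense in $\mathcal P_2^k$.
\end{proposition}
\begin{proof}
It suffices to approximate a finitely supported tuple $\bnu'$. Let $\gamma'$ be an optimal plan of $\bnu'$. By linear programming duality, there are functions $u_i'$ on $Z_i'\coloneqq\lambda_i\supp\nu_i'$ whose slack is nonnegative and vanishes on the support of $\gamma'$. For large $\|w\|$, the sets $Z_i'$ and $Z_i+w$ are disjoint. On their union, we define $\tilde u_i\coloneqq u_i'$ on $Z_i'$ and
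\[
\tilde u_i(\zeta+w)\coloneqq u_i(\zeta)+(k-1)\langle\zeta,w\rangle+\tfrac{k-1}{2}\|w\|^2,\qquad \zeta\in Z_i.
\]
Consider a tuple with exactly $n$ entries in the sets $Z_i+w$. For $n=0$, its slack is that of the $u_i'$. For $n=k$, it has the form $(\zeta_i+w)_i$, and its slack is $\Delta(\zeta)$ with $\Delta$ from Lemma~\ref{lem:slack}. For $0<n<k$, its slack is
\[
\Big(\frac{n(k-1)}2-\frac{n(n-1)}2\Big)\|w\|^2+O(\|w\|)=\frac{n(k-n)}2\|w\|^2+O(\|w\|).
\]
We fix $w$ so large that this is positive for all such tuples.

For $\kappa\in(0,1)$, the plan $(1-\kappa)\gamma'+\kappa\gamma^w$ has zero slack. Hence every optimal plan $\gamma$ of $(1-\kappa)\bnu'+\kappa\bnu^w$ is concentrated on tuples of zero slack, which have $n=0$ or $n=k$. The part of $\gamma$ with $n=k$ has marginals $\kappa\bnu^w$, so it equals $\kappa\gamma^w$ as in Example~\ref{ex:finite}. Thus the ball from that example is still a trap, and its interior has positive mass. Letting $\kappa\to0$ finishes the proof.
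\end{proof}

Combining this with Section~\ref{sec:traps} gives our main result.

\begin{theorem}\label{thm:generic}
Let $k\geq3$ and $d\geq2$, and fix arbitrary positive weights. There is an open and dense set $\mathcal O\subset\mathcal P_2^k$ such that every regular $\bnu\in\mathcal O$ has the following properties.
\begin{enumerate}[(i)]
\item There is a continuum of Karcher means. They are $W_\infty$-local minimizers of $F$ and accumulate at the barycenter $\bar\mu$.
\item There is an open set $\mathcal V\subset\mathcal P_2$ with $\bar\mu$ in its closure, such that for no $\mu_0\in\mathcal V\cap\Pac$ is $\bar\mu$ a limit point of Algorithm~\ref{alg:iteration}.
\item The support of $\bar\mu$ is disconnected.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal O$ be the union of open neighborhoods $\mathcal U$ from Lemma~\ref{lem:trap}, taken over all tuples as in Proposition~\ref{prop:dense}. Then (i) follows from Theorem~\ref{thm:trap}. So does (ii), with
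\[
\mathcal V\coloneqq\{\mu\in\mathcal P_2:F(\mu)<F^*+\delta,\ \mu(\inter B)>m_0\}.
\]
This set is open and contains $\omega_t$ for small $t>0$. Finally, Lemma~\ref{lem:trap} applied to the Karcher mean $\bar\mu$ gives $\bar\mu(B\setminus B')=0$ and $0<\bar\mu(B)<1$, which implies (iii).
\end{proof}

\begin{corollary}\label{cor:conjecture}
For all $k\geq3$, $d\geq2$ and all weights, both cases of the conjecture are false. The densities can be taken smooth, and in case (b) the convex set can be prescribed.
\end{corollary}
\begin{proof}
For (a), convolve the marginals from Example~\ref{ex:finite} with a Gaussian of small variance. The resulting tuple is regular and belongs to $\mathcal O$. For (b), let $X$ be bounded, open and convex. Dilating and translating all inputs by the same map preserves traps, so we can move Example~\ref{ex:finite} into $X$. Then we mollify the marginals and mix them with a small multiple of the uniform distribution on $X$.
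\end{proof}

In particular, three mixtures of $17$ Gaussians in the plane already form a counterexample.

\section{Log-Concave Inputs}\label{sec:logconcave}

The previous examples have many sharp modes. One might hope to save the conjecture by a convexity assumption on the densities. The next theorem shows that this is not possible in general. This time the limiting barycenter is a sphere, and the trap lies at its center.

\begin{theorem}\label{thm:logconcave}
Let $k\geq4$ and $d\geq12$, and fix arbitrary positive weights. There are $0<\alpha\leq\beta$ and $\psi_i\in C^\infty(\R^d)$ with $\alpha I\preceq D^2\psi_i\preceq\beta I$ such that the measures $\nu_i=e^{-\psi_i}\d x$ have a continuum of Karcher means. Moreover, Algorithm~\ref{alg:iteration} misses the barycenter from starting points arbitrarily close to it.
\end{theorem}
\begin{proof}
Write $\R^d=E_1\oplus\dots\oplus E_4$ with orthogonal subspaces of dimension at least three, and let $H$ be the product of their orthogonal groups. Denote by $s_j$ the squared norm of the $E_j$-component of $x$, by $P_i$ the orthogonal projection onto $E_i^\perp$, and by $\sigma$ the uniform distribution on the unit sphere.

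\textbf{Step 1: Construction.} Consider the polynomial
\[
q(s)\coloneqq(1-s)^2(1+3s),\qquad q'(s)=(1-s)(1-9s).
\]
Since $q$ is cubic, every monomial of $q(s_1+\dots+s_4)$ misses at least one of the four variables. Hence $q(\|x\|^2)=\sum_{i\leq4}g_i(P_ix)$ with $H$-invariant polynomials $g_i$ on $E_i^\perp$. For $i\leq4$ we set
\[
\varphi_i(x)\coloneqq\frac1{\lambda_i}\Big(\frac16\|P_ix\|^2-\varepsilon g_i(P_ix)\Big),
\]
and $\varphi_i\coloneqq0$ for $i>4$. As $\sum_{i\leq4}\|P_ix\|^2=3\|x\|^2$, we have
\begin{equation}\label{eq:sumphi}
\sum_i\lambda_i\varphi_i(x)=\frac12\|x\|^2-\varepsilon q(\|x\|^2).
\end{equation}
Let $\tau_i\coloneqq\nabla\varphi_i$, $\tau\coloneqq(\tau_1,\dots,\tau_k)$ and $\nu_i^0\coloneqq{\tau_i}_\#\sigma$. These measures are symmetric. We fix $\varepsilon\in(0,\frac12)$ so small that the following holds for $i\leq4$:
\begin{itemize}
\item on $\{\|x\|\leq2\}$, the function $\varphi_i$ is a strictly convex function of $P_ix$;
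\item $\lambda_i\|\tau_i\|\leq\frac12$ on the unit ball;
\item $\nu_i^0$ is log-concave, which is possible by Lemma~\ref{lem:logconcave} in Appendix~\ref{app:logconcave}.
\end{itemize}

\textbf{Step 2: The only symmetric optimal plan of $\bnu^0$ is $\tau_\#\sigma$.} Define
\[
f_i(y_i)\coloneqq\max_{\|x\|\leq2}\big(\langle x,y_i\rangle-\varphi_i(x)\big).
\]
For $y_i\in\supp\nu_i^0$, the maximizers are exactly the points of this ball with $\tau_i(x)=y_i$. If $y\in\prod_i\supp\nu_i^0$, then $x\coloneqq b(y)$ has norm at most $2$. So \eqref{eq:sumphi} gives
\[
\frac12\|x\|^2\leq\frac12\|x\|^2+\varepsilon q(\|x\|^2)=\sum_i\lambda_i\big(\langle x,y_i\rangle-\varphi_i(x)\big)\leq\sum_i\lambda_if_i(y_i).
\]
Equality holds throughout if and only if $\|x\|=1$ and $y=\tau(x)$. Differentiating \eqref{eq:sumphi}, we get
\begin{equation}\label{eq:radial}
b(\tau(x))=\big(1-2\varepsilon q'(\|x\|^2)\big)x,
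\end{equation}
which equals $x$ on the unit sphere. Thus $\tau_\#\sigma$ is optimal, and every optimal plan $\gamma$ equals $\tau_\#\mu$, where $\mu=b_\#\gamma$ is concentrated on the sphere.

Since $\tau_4$ is an injective function of $P_4x$ on the ball, ${P_4}_\#\mu={P_4}_\#\sigma$. As $s_4=1-s_1-s_2-s_3$ on the sphere, the law of $(s_1,\dots,s_4)$ is the same under $\mu$ and $\sigma$. If $\gamma$ is symmetric, so is $\mu$, and this law determines $\mu$. Hence $\mu=\sigma$.

\textbf{Step 3: A trap.} Let $\Omega$ be the open unit ball and $B\coloneqq\{\|x\|\leq\frac14\}$. On $B$ we have $0<q'(\|x\|^2)\leq1$, so (T1) follows from \eqref{eq:radial}. For $i\leq4$, the map $\tau_i$ is constant in the directions of $E_i$. For $i>4$, it is constant in all directions. The line through $x\in\Omega$ in such a direction meets the sphere on both sides of $x$. By Step~2, this gives (T2).

\textbf{Step 4: Smoothing.} Let $\nu_i^n$ be the probability measure with density proportional to $e^{-\|y\|^2/n}\big(\nu_i^0*\mathcal N(0,I/n)\big)(y)$. The tuple $\bnu^n$ is regular and symmetric, and it converges to $\bnu^0$ in $W_2$. By Pr\'ekopa's theorem \cite{Prekopa1973}, the convolution is log-concave. The Hessian of its negative logarithm equals $nI$ minus a positive semidefinite matrix. Hence the potentials of the $\nu_i^n$ satisfy the claimed bounds with $\alpha=2/n$ and $\beta=n+2/n$. For large $n$, Theorem~\ref{thm:trap} applies, and the starting points $\omega_t$ from its proof give the last assertion.
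\end{proof}

\section{Uniqueness for Two Measures and for Gaussians}\label{sec:unique}

For $d=1$, the quantile function of $\G(\mu)$ is the weighted average of the quantile functions of the inputs. It does not depend on $\mu$, so the conjecture is trivially true. We now treat the remaining case $k=2$, and then Gaussian inputs. Neither proof makes any assumption on the Karcher mean. Both start by differentiating the fixed point equation.

\begin{lemma}\label{lem:hessian}
Let $\bnu$ be regular and let $\mu$ be a Karcher mean with optimal maps $T_i=\nabla\varphi_i$. Then $\sum_i\lambda_iD^2\varphi_i=I$ holds $\mu$-almost everywhere.
\end{lemma}
\begin{proof}
Let $A$ be the set of points where all $\varphi_i$ have an Alexandrov Hessian and $\sum_i\lambda_i\nabla\varphi_i(x)=x$. Then $\mu$-almost every $x$ is a Lebesgue density point of $A$. At such a point, $(\sum_i\lambda_iD^2\varphi_i(x)-I)v=o(\|v\|)$ as $v\to0$ with $x+v\in A$. This forces the matrix to vanish.
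\end{proof}

\begin{theorem}\label{thm:two}
Let $k=2$ and let $\bnu$ be regular. Assume that the density of one input is positive almost everywhere on an open convex set $X$ and zero outside. Then the barycenter is the only Karcher mean.
\end{theorem}
\begin{proof}
Let $\mu$ be a Karcher mean. Boundedness of the densities plays no role below, so we may assume that the hypothesis holds for $\nu_1$. The function $f\coloneqq\varphi_1^*$ is finite and convex on $X$. Lemma~\ref{lem:hessian} gives $D^2\varphi_1\preceq I/\lambda_1$. By \eqref{eq:jacobian}, we get $D^2f\succeq\lambda_1I$ almost everywhere with respect to $\nu_1$, hence Lebesgue almost everywhere in $X$. The singular part of the distributional Hessian of $f$ is positive semidefinite and $X$ is convex. Therefore
\[
g(y)\coloneqq\frac1{\lambda_2}\Big(f(y)-\frac{\lambda_1}2\|y\|^2\Big)
\]
is convex on $X$. For $\mu$-almost every $x$, we have $\nabla g(T_1(x))=(x-\lambda_1T_1(x))/\lambda_2=T_2(x)$. So $(T_1,T_2)_\#\mu$ is concentrated on the graph of the gradient of a convex function, and it is an optimal coupling of $\nu_1$ and $\nu_2$. Since $c(y)=\lambda_1\lambda_2\|y_1-y_2\|^2$, it is an optimal plan. By \eqref{eq:split}, $F(\mu)=F^*$.
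\end{proof}

The second proof combines Gaussian integration by parts with the positivity of the singular part of the Hessian, as in transport proofs of Gaussian inequalities \cite{CE2002}.

\begin{theorem}\label{thm:gauss}
If $\nu_1,\dots,\nu_k$ are nondegenerate Gaussians, then the barycenter is the only Karcher mean in $\Pac$.
\end{theorem}
\begin{proof}
Translating the inputs translates the Karcher means, so let $\nu_i=\mathcal N(0,\Sigma_i)$. By \cite[Thm 6.1]{AC2011}, $\bar\mu=\mathcal N(0,\Sigma)$ with $\Sigma$ positive definite. Its optimal maps are positive definite matrices $A_i$ with $A_i\Sigma A_i=\Sigma_i$ and $\sum_i\lambda_iA_i=I$. Expanding the squares, we see that every Karcher mean $\mu$ satisfies
\[
F(\mu)=\sum_i\lambda_i\tr\Sigma_i-\int\|x\|^2\d\mu.
\]
It thus suffices to show $\int\|x\|^2\d\mu\geq\tr\Sigma$.

Let $f_i\coloneqq\varphi_i^*$, which is finite on $\R^d$ with $\nabla f_i\in L^2(\nu_i)$. For $0\leq\chi\in C_c^\infty(\R^d)$, we integrate by parts and discard the singular part of the Hessian to obtain
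\[
\int\chi\langle\nabla f_i(y),y\rangle-\langle\nabla f_i,\Sigma_i\nabla\chi\rangle\,\d\nu_i\geq\int\chi\tr(\Sigma_iD^2f_i)\,\d\nu_i.
\]
We let $\chi\uparrow1$ along standard cutoffs. With $D_i\coloneqq D^2\varphi_i$ and \eqref{eq:jacobian}, this yields
\[
\int\langle x,T_i(x)\rangle\,\d\mu\geq\int\tr(\Sigma_iD_i^{-1})\,\d\mu.
\]
From $(A_i-D_i)D_i^{-1}(A_i-D_i)\succeq0$ we get $A_iD_i^{-1}A_i\succeq2A_i-D_i$. Hence
\[
\tr(\Sigma_iD_i^{-1})=\tr(\Sigma A_iD_i^{-1}A_i)\geq2\tr(\Sigma A_i)-\tr(\Sigma D_i).
\]
Summing with the weights $\lambda_i$ and using Lemma~\ref{lem:hessian}, we conclude that
\[
\int\|x\|^2\d\mu=\sum_i\lambda_i\int\langle x,T_i(x)\rangle\,\d\mu\geq2\tr\Sigma-\tr\Sigma=\tr\Sigma.\qedhere
\]
\end{proof}

Proposition~\ref{prop:basic}~(iv) now gives global convergence.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:two} or Theorem~\ref{thm:gauss}, Algorithm~\ref{alg:iteration} converges to the barycenter in $W_2$ from every $\mu_0\in\Pac$.
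\end{corollary}

\section{Conclusions}\label{sec:conclusions}

The conjecture of Zemel and Panaretos is true if $k=2$ or $d=1$, and false otherwise. For three or more inputs in dimension at least two, spurious fixed points of the barycenter iteration are generic, and they lie arbitrarily close to the barycenter. Neither smoothness, positivity nor strong log-concavity of the inputs excludes them. Gaussian inputs are an exception, since there the iteration converges from every absolutely continuous starting point.

\paragraph{Open Questions, Future Work and Limitations}

Our neighborhoods come from a compactness argument and are not quantitative. Genericity refers to the $W_2$ topology, and a trap may involve very little mass. So Theorem~\ref{thm:generic} gives no lower bound on the error in a particular application. We also do not know how often natural starting points, such as one of the inputs, lead to a spurious limit.
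\smallskip

For log-concave inputs, the cases $k=3$ and $2\leq d<12$ remain open. Finally, $F$ is convex under mixtures, so a step which removes mass in one place and creates it in another can empty a trap. It would be useful to find a practical step of this kind which restores global convergence.

\appendix

\section{Proof of Lemma~\ref{lem:slack}}\label{app:slack}

For $i>3$ we have $Z_i=\{0\}$. For $i\leq3$, the nonzero points of $Z_i$ are $e_i+\varepsilon p$ with $p\in Q_{ij}$ and $-e_i+\varepsilon p$ with $p\in Q_{ji}$, where $j\neq i$. For small $\varepsilon>0$, they are nonzero and pairwise distinct, which is the first claim. We set $u_i(0)\coloneqq0$ and
\begin{align*}
u_i(e_i+\varepsilon p)&\coloneqq\tfrac14-\varepsilon\langle p,e_j\rangle+\tfrac{\varepsilon^2}2\|p\|^2,&&p\in Q_{ij},\\
u_i(-e_i+\varepsilon p)&\coloneqq\tfrac14+\varepsilon\langle p,e_j\rangle+\tfrac{\varepsilon^2}2\|p\|^2,&&p\in Q_{ji}.
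\end{align*}
Every $z\in\prod_iZ_i$ has $z_i=t_ie_i+O(\varepsilon)$ for $i\leq3$, with $t_i\in\{-1,0,1\}$. Therefore
\[
\Delta(z)=\frac14\sum_it_i^2+\frac12\sum_{i<j}t_it_j+O(\varepsilon)=\frac14(t_1+t_2+t_3)^2+O(\varepsilon).
\]
For small $\varepsilon$, this is positive unless $t_1+t_2+t_3=0$. If all $t_i$ vanish, then $z=0$ and $\Delta(z)=0$.

In the remaining case, $(t_i,t_j,t_l)=(1,-1,0)$ for a permutation $(i,j,l)$ of $(1,2,3)$. Then $z_l=0$ and
\[
z_i=e_i+\varepsilon p,\quad p\in Q_{ij'},\qquad z_j=-e_j+\varepsilon p',\quad p'\in Q_{i'j},
\]
with $j'\in\{j,l\}$ and $i'\in\{i,l\}$. Since $\langle z_i,z_j\rangle=\frac12+\varepsilon\langle p',e_i\rangle-\varepsilon\langle p,e_j\rangle+\varepsilon^2\langle p,p'\rangle$, we obtain
\[
\Delta(z)=\varepsilon\langle p,e_j-e_{j'}\rangle+\varepsilon\langle p',e_{i'}-e_i\rangle+\frac{\varepsilon^2}2\|p-p'\|^2.
\]
The first term vanishes if $j'=j$. If $j'=l$, it is positive, because
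\[
\langle p,e_j-e_l\rangle\geq\langle e_i-e_l,e_j-e_l\rangle-\tfrac12\|e_j-e_l\|=\tfrac32-\tfrac{\sqrt3}2>0.
\]
In the same way, the second term vanishes if $i'=i$. It is positive if $i'=l$, as $\langle e_l-e_j,e_l-e_i\rangle=\frac32$. Hence $\Delta(z)\geq0$, with equality exactly if $j'=j$, $i'=i$ and $p=p'$, that is, if $z=z^p$.\qed

\section{Log-Concavity of the Projected Sphere}\label{app:logconcave}

\begin{lemma}\label{lem:logconcave}
The measures $\nu_i^0$ in the proof of Theorem~\ref{thm:logconcave} are log-concave for small $\varepsilon>0$.
\end{lemma}
\begin{proof}
For $i>4$ we have $\nu_i^0=\delta_0$. Let $i\leq4$ and work in $E_i^\perp$. The measure ${P_i}_\#\sigma$ has a density proportional to $(1-\|v\|^2)^a$ on the unit ball, where $a=\frac12\dim E_i-1\geq\frac12$. Up to a dilation, $\nu_i^0$ is its image under $\Theta\coloneqq\Id-3\varepsilon\nabla g_i$.

For small $\varepsilon$, the map $\Theta$ is a diffeomorphism from the ball of radius $2$ onto a set containing the ball $D$ of radius $\frac32$, and it sends the closed unit ball into $D$. Its inverse $\Xi$ converges to the identity in $C^3(D)$ as $\varepsilon\to0$. So for small $\varepsilon$, the functions $h\coloneqq1-\|\Xi\|^2$ and $J\coloneqq\det\nabla\Xi$ satisfy
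\[
D^2h\preceq-I\qquad\text{and}\qquad D^2\log J\preceq\tfrac12I\qquad\text{on }D.
\]
The image measure has a density proportional to $h^aJ$ on the convex set $\{v\in D: h(v)>0\}$. On this set $0<h\leq1$, and hence
\[
D^2\log(h^aJ)\preceq a\frac{D^2h}{h}+\frac12I\preceq\Big(\frac12-a\Big)I\preceq0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC2011}
M.~Agueh and G.~Carlier.
\newblock Barycenters in the Wasserstein space.
\newblock {\em SIAM Journal on Mathematical Analysis}, 43(2):904--924, 2011.

\bibitem{ACGS2021}
J.~M. Altschuler, S.~Chewi, P.~Gerber, and A.~J. Stromme.
\newblock Averaging on the Bures--Wasserstein manifold: dimension-free convergence of gradient descent.
\newblock In {\em Advances in Neural Information Processing Systems}, 2021.

\bibitem{ABCM2016}
P.~C. \'Alvarez-Esteban, E.~del Barrio, J.~A. Cuesta-Albertos, and C.~Matr\'an.
\newblock A fixed-point approach to barycenters in Wasserstein space.
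\newblock {\em Journal of Mathematical Analysis and Applications}, 441(2):744--762, 2016.

\bibitem{BFRT2025}
J.~Backhoff, J.~Fontbona, G.~Rios, and F.~Tobar.
\newblock Stochastic gradient descent for barycenters in Wasserstein space.
\newblock {\em Journal of Applied Probability}, 62, 2025.

\bibitem{CH2026}
A.~Chambolle and J.~Hertrich.
\newblock Limit points of reflow with minibatch optimal transport.
\newblock arXiv:2608.07042, 2026.

\bibitem{CMRS2020}
S.~Chewi, T.~Maunu, P.~Rigollet, and A.~J. Stromme.
\newblock Gradient descent algorithms for Bures--Wasserstein barycenters.
\newblock In {\em Conference on Learning Theory}, 2020.

\bibitem{CE2002}
D.~Cordero-Erausquin.
\newblock Some applications of mass transport to Gaussian-type inequalities.
\newblock {\em Archive for Rational Mechanics and Analysis}, 161:257--269, 2002.

\bibitem{EG2015}
L.~C. Evans and R.~F. Gariepy.
\newblock {\em Measure Theory and Fine Properties of Functions}.
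\newblock CRC Press, revised edition, 2015.

\bibitem{KELB2022}
A.~Korotin, V.~Egiazarian, L.~Li, and E.~Burnaev.
\newblock Wasserstein iterative networks for barycenter estimation.
\newblock In {\em Advances in Neural Information Processing Systems}, 2022.

\bibitem{McCann1997}
R.~J. McCann.
\newblock A convexity principle for interacting gases.
\newblock {\em Advances in Mathematics}, 128(1):153--179, 1997.

\bibitem{Minty1962}
G.~J. Minty.
\newblock Monotone (nonlinear) operators in Hilbert space.
\newblock {\em Duke Mathematical Journal}, 29(3):341--346, 1962.

\bibitem{Prekopa1973}
A.~Pr\'ekopa.
\newblock On logarithmic concave measures and functions.
\newblock {\em Acta Scientiarum Mathematicarum}, 34:335--343, 1973.

\bibitem{SW2016}
F.~Santambrogio and X.-J. Wang.
\newblock Convexity of the support of the displacement interpolation: counterexamples.
\newblock {\em Applied Mathematics Letters}, 58:152--158, 2016.

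\bibitem{WW2011}
B.~Wang and R.~Wang.
\newblock The complete mixability and convex minimization problems with monotone marginal densities.
\newblock {\em Journal of Multivariate Analysis}, 102(10):1344--1360, 2011.

\bibitem{ZP2019}
Y.~Zemel and V.~M. Panaretos.
\newblock Fr\'echet means and Procrustes analysis in Wasserstein space.
\newblock {\em Bernoulli}, 25(2):932--976, 2019.

\end{thebibliography}

\end{document}
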